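\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[textwidth=16cm,hmarginratio=1:1]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\alph*)},leftmargin=*}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sV}{\mathscr V}
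\newcommand{\sF}{\mathscr F}
\newcommand{\F}{\mathsf F}
\newcommand{\Oint}{\mathscr O^{int}_q(\mathfrak g)}
\newcommand{\Cact}{\mathsf{Cact}}
\newcommand{\RC}{\overline{\mathsf{Cact}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{On the kernel of the cactus group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein, Greenstein and Li showed that the cactus group acts on integrable highest weight
$U_q(\g)$-modules, where $\g$ is any symmetrizable Kac-Moody algebra. We find all relations
in this action. The involutions attached to single nodes of the Dynkin diagram satisfy the braid
relations, as those authors conjectured, and the braid relations normally generate the kernel.
The first statement comes from a special value of the dynamical Weyl group. The second is proved by
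applying Galois theory to the semiclassical limit of the action.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper we give a presentation of the group generated by the involutions that Berenstein,
Greenstein and Li~\cite{BGL} defined on the category $\Oint$ of integrable highest weight
$U_q(\g)$-modules. Here $\g$ is a symmetrizable Kac-Moody algebra with Dynkin diagram~$I$ and Weyl
group~$W$ (see Section~\ref{sect:prelim} for notation).

The simplest of these involutions reverse strings. For $V\in\Oint$ and $i\in I$, the operator
$\sigma^i$ on~$V$ is given by
\[
\sigma^i(F_i^{(k)}u)=F_i^{(l-k)}u,\qquad 0\le k\le l,
\]
whenever $u\in\ker E_i$ has weight $\beta$ and $l=\beta(\alpha_i^\vee)$. Let $m_{ij}$ be the order
of $s_is_j\in W$.

\begin{theorem}\label{thm:weyl}
If $m_{ij}<\infty$, then $(\sigma^i\sigma^j)^{m_{ij}}=\id_V$ for every $V\in\Oint$. Hence
$s_i\mapsto\sigma^i$ defines an action of~$W$ on~$\Oint$.
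\end{theorem}

This is \cite[Conjecture~1.2]{BGL}. It lifts Kashiwara's Weyl group action~\cite{Kas} from
crystals to modules. In~\cite{BGL} it was established for $m_{ij}=2$ and for modules whose
non-zero weights have multiplicity one, and it was checked by computer for small
$\lie{sl}_3$-modules. We prove Theorem~\ref{thm:weyl} in Section~\ref{sect:weyl} by recognizing
$\sigma^i$ as a special value of the dynamical Weyl group operator of Etingof and
Varchenko~\cite{EV}.

More generally, let $\sJ$ be the set of non-empty $J\subset I$ for which
$W_J=\langle s_j:j\in J\rangle$ is finite. Each $J\in\sJ$ gives a generalized Sch\"utzenberger
involution $\sigma^J$ (see \S\ref{subs:inv}), and $\sigma^{\{i\}}=\sigma^i$. The main theorem
of~\cite{BGL}, Theorem~1.5 there, says that $\tau_J\mapsto\sigma^J$ is an action of the cactus group
$\Cact_W$. This group has generators $\tau_J$, $J\in\sJ$, and relations
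\begin{equation}\label{eq:cactus}
\tau_J^2=1,\qquad \tau_{J\sqcup J'}=\tau_J\tau_{J'}\quad(J,J'\text{ orthogonal}),\qquad
\tau_J\tau_{J'}=\tau_{J'{}^\star}\tau_J\quad(J'\subset J),
\end{equation}
where $\star$ is the involution of $J$ induced by the longest element $w_\circ^J\in W_J$. Problem~1.7
of~\cite{BGL} asks for the kernel $\mathsf K_\g$ of the action. Our main result is that
\eqref{eq:cactus} and Theorem~\ref{thm:weyl} account for every relation, both for $U_q(\g)$ and in
the classical case.

\begin{theorem}\label{thm:main}
Let $\g$ be any symmetrizable Kac-Moody algebra. For $g\in\Cact_W$ the following conditions are
equivalent:
\begin{enumerate}
\item\label{main.a} $g$ acts trivially on every $V\in\Oint$;
\item\label{main.b} $g$ acts trivially on every integrable highest weight $\g$-module;
\item\label{main.c} $g$ lies in the normal subgroup generated by the elements
$(\tau_{\{i\}}\tau_{\{j\}})^{m_{ij}}$ with $m_{ij}<\infty$.
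\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:main} in \S\ref{subs:proof}. Denote by $\RC_W$ the quotient of $\Cact_W$
by the subgroup in~\ref{main.c}; it is sometimes called the reduced cactus group. The theorem
identifies $\RC_W$ with the group $\Phi_\g$ generated by the $\sigma^J$ on the direct sum of all
simple objects of~$\Oint$. In Section~\ref{sect:examples} we deduce the next statement.

\begin{corollary}\label{cor:finite}
Let $\g$ be simple and finite dimensional. If $\g$ has rank two, then
$\Phi_\g\cong W\times\ZZ/2\ZZ$. If $\g$ has rank at least three, then $\Phi_\g$ is infinite.
\end{corollary}

It was expected in~\cite{BGL} that $\Phi_{\lie{sl}_3}$ is dihedral of order~$12$, and that $\Phi_\g$
is infinite for simple $\g$ other than $\lie{sl}_2$ and~$\lie{sl}_3$. Corollary~\ref{cor:finite}
confirms this, except in types $B_2$ and~$G_2$.

Cactus groups arise from real blow-ups of reflection arrangements~\cite{DJS} and from coboundary
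categories~\cite{HK}. Their actions on crystals have been related to the monodromy of Bethe
vectors~\cite{HKRW} and to categorical braid group actions~\cite{HLLY}. The closest work on kernels
also concerns crystals. In type~$A$ the image of the cactus group is the Berenstein-Kirillov
group~\cite{KB,CGP}; see~\cite{ATT} for type~$C$. Chmutov, Glick and Pylyavskyy~\cite{CGP} observed
that the braid relation is the only known relation in that group which does not follow
from~\eqref{eq:cactus}. Finding a presentation is listed as open in~\cite{FPR}.

\begin{remark}
Theorem~\ref{thm:main} is about modules, and we do not determine the kernel of the action on
crystals. The theorem does show that a further relation on crystals, if one exists, cannot lift to
modules.
\end{remark}

The hard implication in Theorem~\ref{thm:main} is \ref{main.b}$\Rightarrow$\ref{main.c}. In
Section~\ref{sect:limit} we show that on large tensor powers $\sigma^J$ converges to an algebraic
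transformation of~$\g^*$. Up to a linear map, it belongs to the torus action of Thimm and
Guillemin-Sternberg~\cite{GS}. Modulo the Cartan torus, the $\sigma^i$ become birational maps, which
in Section~\ref{sect:disc} we factor into two copies of the birational action of Noumi and
Yamada~\cite{NY}. The $\sigma^J$ for larger connected $J\ne I$ become multivalued. In
Section~\ref{sect:towers} we prove that their branching never cancels along a word in normal form.
The idea of excluding relations between algebraic functions by following a tower of fields goes
back to White~\cite{Wh} and Cohen~\cite{Co}, who treated translations and powers in one variable.

\section{Preliminaries}\label{sect:prelim}

\subsection{The involutions \texorpdfstring{$\sigma^J$}{sigma J}}\label{subs:inv}
Our conventions are those of~\cite{BGL,Kac}. The algebra $\g$ has Cartan subalgebra~$\h$, generators
$e_i,f_i$, root lattice~$Q$ and a non-degenerate invariant form $(\cdot,\cdot)$, and
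$a_{ij}=\alpha_j(\alpha_i^\vee)$. The generators of $U_q(\g)$ corresponding to $e_i,f_i$ are
$E_i,F_i$, the parameter $q$ is transcendental, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The category
$\Oint$ is semisimple, with simple objects~$V_\lambda$. Subsets $J,J'\subset I$ are
\emph{orthogonal} if $a_{jj'}=0$ for all $j\in J$, $j'\in J'$.

Let $J\in\sJ$ and fix a reduced word $(i_1,\dots,i_m)$ for $w_\circ^J$. By
\cite[Proposition~1.4]{BGL}, there is a unique linear operator $\sigma^J$ on $V\in\Oint$ such that
\begin{equation}\label{eq:sigma}
\sigma^JF_j=E_{j^\star}\sigma^J,\quad \sigma^JE_j=F_{j^\star}\sigma^J\quad(j\in J),\qquad
\sigma^J(u)=F_{i_1}^{(l_1)}\cdots F_{i_m}^{(l_m)}u
\end{equation}
for all $u\in\bigcap_{j\in J}\ker E_j$ of weight $\beta$, where
$l_k=(s_{i_{k+1}}\cdots s_{i_m}\beta)(\alpha_{i_k}^\vee)$. It commutes with morphisms. The same
formulas define $\sigma^J$ on integrable highest weight $\g$-modules and their direct sums.

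\begin{lemma}\label{lem:special}
Every relation between the $\sigma^J$ on $V_\lambda$ holds on the simple $\g$-module of highest
weight~$\lambda$.
\end{lemma}
\begin{proof}
Let $L\subset V_\lambda$ be the $\mathbb Q[q]_{(q-1)}$-span of the monomials in the $F_i$ applied to
a highest weight vector. By~\cite{Lus}, $L$ is stable under the $E_i$, and $L/(q-1)L$ is a rational
form of the simple $\g$-module, with the same character as~$V_\lambda$.

In each weight space of $L$, the joint kernel of the $E_j$, $j\in J$, is a direct summand. Its rank
is determined by the character, so it maps onto the corresponding classical kernel. By Nakayama's
lemma, $L$ is spanned by monomials in the $F_j$, $j\in J$, applied to these kernels. Now
\eqref{eq:sigma} shows that $\sigma^J$ preserves $L$ and specializes to the classical~$\sigma^J$.
\end{proof}

The group $\RC_W$ is the direct product of the groups attached to the connected components of~$I$.
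If $\lambda$ is supported on one component, the other factors act trivially on the module of highest
weight~$\lambda$. So Theorem~\ref{thm:main} reduces to connected~$I$. It is clear for $|I|=1$.
Except in Section~\ref{sect:weyl}, \emph{we assume from now on that $I$ is connected and
$|I|\ge2$}.

\subsection{Nested sets and normal expressions}\label{subs:nested}
Since $\tau_J\mapsto w_\circ^J$ is a homomorphism $\RC_W\to W$, the $\tau_{\{i\}}$ generate a copy of
$W$ in~$\RC_W$. We write $s_i$ for~$\tau_{\{i\}}$. Put
\[
\sJ^\circ=\{J\in\sJ:\ J\text{ is connected},\ |J|\ge2,\ J\ne I\},
\]
and let $\RC_W^{\,\circ}$ be the subgroup generated by $W$ and the $\tau_J$, $J\in\sJ^\circ$. By
\eqref{eq:cactus}, it is all of $\RC_W$ if $W$ is infinite, and otherwise
$\RC_W=\RC_W^{\,\circ}\cup\RC_W^{\,\circ}\tau_I$. For $J\in\sJ^\circ$, let $\hat J$ be the union of
$J$ and all nodes orthogonal to~$J$. Note that $\hat J\ne I$.

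We call $J,J'\in\sJ^\circ$ \emph{compatible} if they are orthogonal or one contains the other. A set
$C\subset\sJ^\circ$ is \emph{nested} if its members are pairwise compatible. In that case we list
them as $J_1,\dots,J_k$, with subsets before the sets containing them, and put
$\tau_C=\tau_{J_1}\cdots\tau_{J_k}$. This does not depend on the listing.

Use \eqref{eq:cactus} to move $\tau_{J_1}$ to the right past $\tau_{J_2},\dots,\tau_{J_k}$, then
$\tau_{J_2}$ past $\tau_{J_3},\dots,\tau_{J_k}$, and so on. The result is
$\tau_C=\tau_{\bar J_k}\cdots\tau_{\bar J_1}$, where $W_{\bar J_a}$ is the conjugate of $W_{J_a}$ by
$w_\circ^{J_k}\cdots w_\circ^{J_1}$. Thus $\bar C=\{\bar J_1,\dots,\bar J_k\}$ is nested and
$\tau_C^{-1}=\tau_{\bar C}$. Moving a simple reflection in the same way gives
\begin{equation}\label{eq:pass}
u\tau_C\in\tau_CW\qquad\text{for }u\in\textstyle\bigcap_{J\in C}W_{\hat J}=W_{\bigcap_{J\in C}\hat J}.
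\end{equation}
If $C\cup\{J\}$ is nested, then moving $\tau_J$ past the members of $C$ properly contained in $J$
gives a nested set $D$ with
\begin{equation}\label{eq:merge}
\tau_J\tau_C=\tau_D,\qquad |D|=|C|-1\ \text{ if }J\in C,\qquad |D|=|C|+1\ \text{ if }J\notin C.
\end{equation}

\begin{definition}\label{def:normal}
A \emph{face} is a pair $\F=(J,wW_{\hat J})$ with $J\in\sJ^\circ$ and $w\in W$. We identify $J$ with
$(J,W_{\hat J})$. The face $\F$ is \emph{compatible} with $J_0\in\sJ^\circ$ if $J$ is compatible with
$J_0$ and $wW_{\hat J}$ meets~$W_{\hat J_0}$. It \emph{crosses} a nested set $C$ if it is
incompatible with some member of~$C$; in that case $\F\notin C$. An expression
\begin{equation}\label{eq:normal}
g=u_0\tau_{C_1}u_1\cdots\tau_{C_r}u_r,\qquad u_k\in W,\quad C_k\ne\emptyset\text{ nested},
\end{equation}
is \emph{normal} if $(J,u_k^{-1}W_{\hat J})$ crosses $C_{k+1}$ for all $1\le k<r$ and all
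$J\in\bar C_k$.
\end{definition}

Normal expressions are modelled on the normal cube paths of Niblo and Reeves~\cite{NR}. We only need
their existence.

\begin{lemma}\label{lem:normal}
Every $g\in\RC_W^{\,\circ}$ has a normal expression.
\end{lemma}
\begin{proof}
Choose \eqref{eq:normal} with $\sum_k(r+1-k)|C_k|$ minimal. Suppose that $J\in\bar C_k$ and that
$(J,u_k^{-1}W_{\hat J})$ is compatible with every $J'\in C_{k+1}$. Let $u$ be the shortest element of
$u_k^{-1}W_{\hat J}$. Every element of this coset has a reduced word beginning with one for~$u$, so
$u\in W_{\hat J'}$ for all $J'\in C_{k+1}$. Write $u_k=u'u^{-1}$ with $u'\in W_{\hat J}$.

By \eqref{eq:merge} applied to $\bar C_k$, we have $\tau_{C_k}=\tau_{C'}\tau_J$ with
$|C'|=|C_k|-1$. Hence, by \eqref{eq:pass} and~\eqref{eq:merge},
\[
\tau_{C_k}u_k\tau_{C_{k+1}}=\tau_{C'}(\tau_Ju')(u^{-1}\tau_{C_{k+1}})
\in\tau_{C'}W\tau_J\tau_{C_{k+1}}W=\tau_{C'}W\tau_DW
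\]
with $|D|\le|C_{k+1}|+1$. After deleting empty sets we get an expression with a smaller sum, a
contradiction.
\end{proof}

\subsection{Functions and flows on \texorpdfstring{$\g^*$}{g*}}\label{subs:flows}
The invariant form identifies the full dual $\g^*$ with $\h\times\prod_{\beta}\g_\beta$, where
$\beta$ runs over the roots. For $x\in\g^*$, let $\mu$ be its component in $\h$, and let $x_i^+$ and
$x_i^-$ be its coefficients of $e_i$ and~$f_i$. A root $\alpha$ is viewed as the function
$x\mapsto\alpha(\mu)$.

Let $\cA=S(\g)$ be the ring of polynomial functions on~$\g^*$. It is a $Q$-graded unique
factorization domain. Let $\cA_0$ be its part of degree zero, and put $\cK=\Frac\cA_0$. Then
$\Frac\cA=\cK(x_i^+:i\in I)$ is purely transcendental over~$\cK$.

For $J\in\sJ$, let $\lie s_J$ be the semisimple subalgebra generated by $e_j,f_j$, $j\in J$. It has
Cartan subalgebra $\lie t_J=\lie s_J\cap\h$ and root system~$R_J$. Let $G_J\supset T_J$ be the
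corresponding simply connected group and its maximal torus. The group $G_J$ acts locally finitely
on~$\g$, and so acts on $\g^*$ and~$\cA$. Denote by $x_J$ the orthogonal projection of $x$ to
$\lie s_J$.

Consider the pairs $(x,\lambda)$ such that $\lambda\in\lie t_J$ is regular and $x_J=k\lambda$ for some
$k\in G_J$. For $t\in T_J$ put
\begin{equation}\label{eq:flow}
\phi_{J,t}(x,\lambda)=(ktk^{-1}x,\lambda).
\end{equation}
This is a regular $G_J$-equivariant map. It respects the $Q$-grading and does not change the
component of $x$ in $\h+\lie s_J$. Together with the action of $W_J$ on~$\lambda$, these maps form an
action of $T_J\rtimes W_J$. We will use
\[
\chi_J=\exp(\pi\sqrt{-1}\,\rho_J^\vee),\qquad
Y_J=\{y\in T_J:y^2=1\}=\langle y_j:j\in J\rangle,\qquad y_j=\exp(\pi\sqrt{-1}\,\alpha_j^\vee),
\]
where $\rho_J^\vee$ is half the sum of the positive coroots of~$R_J$. The element $\chi_J^2$ is
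central in~$G_J$.

\subsection{Discriminants}
For $i\in I$, put $\Delta_i=\alpha_i^2+4x_i^+x_i^-$. For $J\in\sJ^\circ$ and a $W_J$-orbit
$c\subset R_J$, let $\Delta_{J,c}\in\cA_0$ be the $G_J$-invariant polynomial in $x_J$ which restricts
to $\prod_{\alpha\in c}\alpha$ on~$\lie t_J$. Put $\Delta_J=\prod_c\Delta_{J,c}$.

The polynomials $\Delta_i$ and $\Delta_{J,c}$ are irreducible and pairwise non-proportional. Indeed,
a non-constant factor of $\Delta_{J,c}$ is $G_J$-invariant, so its restriction to $\lie t_J$ is
divisible by $\alpha^2$ for one $\alpha\in c$, and hence for all of them.

For a real root $\gamma$, choose an $\lie{sl}_2$-triple $e_\gamma,\gamma^\vee,f_\gamma$ and put
$\lie l_\gamma=\h\oplus\CC e_\gamma\oplus\CC f_\gamma\subset\g^*$. Diagonalizing in $\lie l_\gamma$
gives
\begin{equation}\label{eq:test}
\Delta_{J,c}(\mu+ae_\gamma+bf_\gamma)=
\begin{cases}
\prod_{\alpha\in c}\alpha(\mu+\kappa\gamma^\vee),\quad\kappa^2+\gamma(\mu)\kappa=ab,&\gamma\in R_J,\\
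\prod_{\alpha\in c}\alpha(\mu),&\gamma\notin R_J.
\end{cases}
\end{equation}
Since $c$ spans $\lie t_J^*$, the first expression is a non-constant function of $ab$ whenever no
root in $c$ vanishes at~$\mu$.

\section{The dynamical Weyl group and proof of Theorem~\ref{thm:weyl}}\label{sect:weyl}
The case $m_{ij}=2$ follows from~\eqref{eq:cactus}. For the other cases we restrict $V$ to the
subalgebra attached to $\{i,j\}$. So we may assume that $\g$ is simple of rank two and $V=V_\lambda$.
The operators $\sigma^i$ are defined over $\mathbb Q(q)$, so we may take for $q$ a positive real
transcendental number. Write $[z]_i=(q_i^z-q_i^{-z})/(q_i-q_i^{-1})$.

For $\zeta\in\h^*$ and for $u$, $l$ as in the definition of $\sigma^i$, put
\begin{equation}\label{eq:EV}
A_i(\zeta)F_i^{(k)}u=(-1)^kq_i^{\,l-2k}\prod_{s=1}^k
\frac{[\zeta(\alpha_i^\vee)+1+s]_i}{[\zeta(\alpha_i^\vee)+1-l+2k-s]_i}\;F_i^{(l-k)}u .
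\end{equation}
These are the dynamical Weyl group operators, by \cite[Corollary~8(iii) and Proposition~12]{EV}. Let
$w\cdot\zeta=w(\zeta+\rho)-\rho$. By \cite[Corollary~16]{EV}, the meromorphic function
\begin{equation}\label{eq:EVprod}
A_{i_1}(s_{i_2}\cdots s_{i_m}\cdot\zeta)\cdots A_{i_{m-1}}(s_{i_m}\cdot\zeta)A_{i_m}(\zeta)
\end{equation}
is the same for both reduced words $(i_1,\dots,i_m)$ of the longest element of~$W$.

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Let $\beta$ be a dominant weight. We restrict \eqref{eq:EVprod} to the weight space $V(\beta)$ and
evaluate it at
\[
\zeta=\tfrac12\beta-\rho .
\]
The factor with index $i_a$ is applied to vectors of weight $\beta_a=s_{i_{a+1}}\cdots s_{i_m}\beta$,
and its argument is $\frac12\beta_a-\rho$. Put $n=\beta_a(\alpha_{i_a}^\vee)$. Then $n\ge0$, because
$\beta$ is dominant and the word is reduced.

In \eqref{eq:EV} we have $l-2k=n$, so the $s$th fraction is
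$[\frac n2+s]_{i_a}/[-\frac n2-s]_{i_a}=-1$. In particular, no denominator vanishes, and the factor
equals $q^{(\beta_a,\alpha_{i_a})}\sigma^{i_a}$. The roots $s_{i_m}\cdots s_{i_{a+1}}\alpha_{i_a}$ run
over all positive roots. Therefore \eqref{eq:EVprod} takes the value
$q^{2(\beta,\rho)}\sigma^{i_1}\cdots\sigma^{i_m}$ on~$V(\beta)$.

Comparing the two reduced words, we find that $D=(\sigma^i\sigma^j)^{m_{ij}}$ is the identity
on~$V(\beta)$. Since $\sigma^iD\sigma^i=\sigma^jD\sigma^j=D^{-1}$, the fixed space of $D$ is stable
under $\sigma^i$ and~$\sigma^j$. It thus contains $V(w\beta)$ for all $w\in W$ and all dominant
$\beta$, so it equals~$V$.
\end{proof}

\section{The semiclassical limit of \texorpdfstring{$\sigma^J$}{sigma J}}\label{sect:limit}
All modules in this section are direct sums of integrable highest weight $\g$-modules. Let $\dagger$
be the antilinear anti-involution of $\g$ which exchanges $e_i$ with $f_i$ and fixes the real form
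of~$\h$. Each module has a positive definite Hermitian form for which $X^\dagger$ is adjoint to~$X$
\cite[Theorem~11.7]{Kac}. The compact form $U_J$ of $G_J$ acts by unitary operators.

Let $\bar w_\circ^J\in U_J$ be the product of the elements $\exp(-e_j)\exp(f_j)\exp(-e_j)$ along a
reduced word for~$w_\circ^J$, and put $n_J=\bar w_\circ^J\chi_J^{-1}\in U_J$. Let $\epsilon_J$ multiply
the $G_J$-isotypic component of highest weight $\eta$ by $\eta(\chi_J)$. Then
\begin{equation}\label{eq:classical}
\sigma^J=n_J\epsilon_J .
\end{equation}
Indeed, $n_J$ conjugates $e_j,f_j$ to $f_{j^\star},e_{j^\star}$, and both sides agree with
$\bar w_\circ^J$ on $G_J$-highest weight vectors.

Call $x\in\g^*$ \emph{Hermitian} if $(x,X^\dagger)=\overline{(x,X)}$ for all $X\in\g$. In this case
$x_J$ is $U_J$-conjugate to a unique dominant element $\lambda_J(x)\in\lie t_J$. If $x_J$ is regular,
define
\[
\varsigma_J(x)=n_Jk\chi_Jk^{-1}x,\qquad\text{where }x_J=k\lambda_J(x),\ k\in U_J.
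\]
This is $\phi_{J,\chi_J}$, taken at $\lambda=\lambda_J(x)$ and followed by~$n_J$.

Consider the complex-valued functions of a Hermitian $x$ which depend on finitely many real
coordinates, and which are defined and real analytic off a closed semialgebraic set of codimension at
least two. We identify two of them if they agree where both are defined. The complement of such a set
is connected, so these functions form a domain. Let $\Omega$ be its field of fractions.

The condition that $x_J$ is not regular has real codimension three. Hence $\Omega$ contains $\cA$ and
the coordinates of all the~$\lambda_J$. Any finite set of coordinates lies in a finite dimensional
subspace of $\g$ which contains $\lie s_J$ and is stable under $G_J$ and~$\dagger$. On the Hermitian
part of its dual, $\varsigma_J$ induces a semialgebraic analytic diffeomorphism of the set where $x_J$
is regular. So $f\mapsto f\circ\varsigma_J$ is an automorphism of~$\Omega$.

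\begin{theorem}\label{thm:limit}
The formulas $\tau_J(f)=f\circ\varsigma_J$ define an action of $\RC_W$ on~$\Omega$. An element which
acts trivially on all integrable highest weight $\g$-modules acts trivially on~$\Omega$.
\end{theorem}

The proof rests on a version of Egorov's theorem. Say that unit vectors $v_N\in V^{\otimes N}$,
$N\ge1$, \emph{concentrate} at $x\in\g^*$ if $v_N\in D^{\otimes N}$ for a fixed finite dimensional
$D\subset V$, and
\[
Xv_N=N(x,X)v_N+o(N)\qquad\text{for every }X\in\g.
\]
Such an $x$ is unique and Hermitian.

\begin{lemma}\label{lem:egorov}
If $(v_N)$ concentrates at $x$ and $x_J$ is regular, then $(\sigma^Jv_N)$ concentrates at
$\varsigma_J(x)$.
\end{lemma}
\begin{proof}
For $k\in U_J$, the sequence $(kv_N)$ concentrates at $kx$, and $k$ commutes with~$\epsilon_J$. In view
of \eqref{eq:classical}, we may assume that $x_J=\lambda$ is dominant, and must show that
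$(\epsilon_Jv_N)$ concentrates at~$\chi_Jx$. We may also assume that $D$ is $G_J$-stable. We identify
$\lie t_J^*$ with $\lie t_J$ by the form.

The operators $X/N$ are bounded on $D^{\otimes N}$ uniformly in~$N$. So, if $p\in S(\lie s_J)$ is
homogeneous of degree $d$ and $\hat p\in U(\lie s_J)$ is its symmetrization, then
\begin{equation}\label{eq:symbol}
N^{-d}\hat p\,v_N=p(\lambda)v_N+o(1).
\end{equation}
Let $\mathcal I_\eta\subset D^{\otimes N}$ be the isotypic component of highest weight $\eta$; only
$\eta=O(N)$ occur. If $p$ is invariant, then $\hat p$ acts on $\mathcal I_\eta$ by a polynomial in
$\eta$ with leading term~$p(\eta)$. Invariants separate the points of the dominant chamber. Hence the
projection of $v_N$ to the sum of those $\mathcal I_\eta$ for which $\eta/N$ lies outside a given
neighborhood of $\lambda$ tends to zero.

Let $X\in\g$ have $T_J$-weight $\nu$. Choose a finite dimensional $G_J$-submodule $\lie m\subset\g$
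containing~$X$, with a $U_J$-invariant inner product. Decompose orthogonally
\[
X\otimes v_N=\sum_{\eta,\nu'}v_{N,\eta,\nu'},
\]
where $\nu'$ is a weight of $\lie m$, and $v_{N,\eta,\nu'}$ lies in the isotypic component of
$\lie m\otimes\mathcal I_\eta$ of highest weight $\eta+\nu'$.

For invariant $p$, consider the operator $N^{1-d}(\hat p-1\otimes\hat p)$ on
$\lie m\otimes D^{\otimes N}$, where the first $\hat p$ acts diagonally. It multiplies
$v_{N,\eta,\nu'}$ by $\nu'(\nabla p(\eta/N))+O(1/N)$. On the other hand, expanding the coproduct of
$\hat p$ and using \eqref{eq:symbol}, we see that it sends $X\otimes v_N$ to
\[
[\nabla p(\lambda),X]\otimes v_N+o(1)=\nu(\nabla p(\lambda))\,X\otimes v_N+o(1).
\]
The gradients $\nabla p(\lambda)$ span $\lie t_J$, because $\lambda$ is regular. It follows that the
sum of the $v_{N,\eta,\nu'}$ with $\nu'\ne\nu$ tends to zero. Therefore
$\epsilon_J(X\otimes v_N)=\nu(\chi_J)X\otimes\epsilon_Jv_N+o(1)$.

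The action map $\lie m\otimes D^{\otimes N}\to V^{\otimes N}$ commutes with $\epsilon_J$ and has
norm~$O(N)$. Applying it, we obtain
\[
X\epsilon_Jv_N=\nu(\chi_J)^{-1}\epsilon_JXv_N+o(N)=N(\chi_Jx,X)\,\epsilon_Jv_N+o(N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For a unit vector $v$ in a module, $(v^{\otimes N})$ concentrates at the point $x_v$ given by
$(x_v,X)=\langle Xv,v\rangle$. The set of all $x_v$ is convex, as we may take direct sums, and it
contains~$0$. No non-zero $X\in\g$ vanishes on it. Indeed, the annihilator of all modules is an ideal
meeting $\h$ trivially, so it is zero \cite[Theorem~9.11]{Kac}. Thus the projection of this set to any
finite set of real coordinates has non-empty interior.

Suppose that $\sigma^{J_1}\cdots\sigma^{J_r}=1$ on all simple modules. Then the inverse word
$\sigma^{J_r}\cdots\sigma^{J_1}$ is trivial on all modules, including tensor powers. By
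Lemma~\ref{lem:egorov}, the map $\varsigma_{J_r}\circ\dots\circ\varsigma_{J_1}$ fixes every $x_v$ at
which it is defined. By analyticity it fixes every coordinate function, and so
$\tau_{J_1}\cdots\tau_{J_r}$ is the identity on~$\Omega$. This applies in particular to the defining
relations of $\RC_W$, by \cite[Theorem~1.5]{BGL}, Theorem~\ref{thm:weyl} and Lemma~\ref{lem:special}.
\end{proof}

\section{The action of \texorpdfstring{$W$}{W} on discriminants}\label{sect:disc}

\subsection{Simple reflections}
We first show that $W$ preserves the subfield $\cK\subset\Omega$. Abbreviate $n_i=n_{\{i\}}$ and
$T_i=T_{\{i\}}$.

\begin{lemma}\label{lem:rank1}
Let $f\in\cA_0$ and $i\in I$. Then
\begin{enumerate}
\item\label{rank1.a} $s_i(f)\in\cA_0[\Delta_i^{-1}]$ and $s_i(\Delta_i)=\Delta_i$;
\item\label{rank1.b} $s_i(f)=f$ on the hyperplane $\alpha_i=0$ in $\g^*$;
\item\label{rank1.c} $s_i(f)=f\circ n_i$ on $\lie l_\gamma$, for every real root $\gamma$.
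\end{enumerate}
\end{lemma}
\begin{proof}
View $x_{\{i\}}$ as a traceless $2\times2$ matrix. Its eigenvalues are $\pm\frac12\Delta_i^{1/2}$, so
\begin{equation}\label{eq:rank1}
s_i(f)(x)=f(n_ig_xx),\qquad g_x=2\sqrt{-1}\,\Delta_i^{-1/2}x_{\{i\}}\in SL_2=G_{\{i\}}.
\end{equation}
Changing the square root multiplies $g_x$ by $-1\in T_i$, which fixes~$f$. This proves~\ref{rank1.a},
and shows that \eqref{eq:rank1} holds at all complex points with $\Delta_i\ne0$. If $\alpha_i=0$, then
$n_i$ and $g_x$ are both antidiagonal, so $n_ig_x\in T_i$. This proves~\ref{rank1.b}. For
$x\in\lie l_\gamma$, either $\gamma=\pm\alpha_i$ and $g_x$ fixes~$x$, or $g_x\in T_i$. This
proves~\ref{rank1.c}.
\end{proof}

Let $\mathsf S\subset\cA_0$ be the monoid of polynomials with non-zero restriction to~$\h$. Factors
of a homogeneous element are homogeneous, and elements of non-zero degree vanish on~$\h$. So
$\mathsf S$ contains all factors in $\cA$ of its elements. By Lemma~\ref{lem:rank1}, $W$ preserves
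$\cA_0[\mathsf S^{-1}]$.

\subsection{Valuations and their weights}
An irreducible $p\in\mathsf S$ defines a discrete valuation $\ord_p$ of~$\cK$. The group $W$ acts on
valuations by $(wv)(f)=v(w^{-1}f)$. Put $\nu_j=s_j\ord_{\Delta_j}$, so that $\nu_j(\Delta_j)=1$.

\begin{lemma}\label{lem:nu}
For $i\ne j$ we have $s_i\nu_j=\nu_j$ and $\nu_j(\Delta_i)=a_{ji}$. Moreover, $\nu_j(\Delta_{J,c})$ is
zero for $j\in\hat J$ and negative for $j\notin\hat J$.
\end{lemma}
\begin{proof}
We factor $s_i$ into two maps of the kind considered in~\cite{NY}. For $w\in W$, let $X_w$ be the
space of pairs $(b_+,b_-)$ with
\[
b_\pm\in\mu_\pm+\textstyle\prod_{\beta>0}\g_{\pm\beta},\qquad\mu_\pm\in\h,\qquad\mu_+=w\mu_-.
\]
We identify $X_1$ with $\g^*$ by $x=b_++b_-$. On $X_w$, let $x_i^+$ be the coefficient of $e_i$
in~$b_+$ and $x_i^-$ that of $f_i$ in~$b_-$. Put $a_i^\pm=\alpha_i(\mu_\pm)$ and
$\Delta_i=4(a_i^+a_i^-+x_i^+x_i^-)$. Let $r_i^+$ and $r_i^-$ act on both members of a pair by
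\[
\exp(a_i^+f_i/x_i^+)\qquad\text{and}\qquad\exp(-a_i^-e_i/x_i^-),
\]
respectively. A computation with $2\times2$ matrices shows that $r_i^\pm$ is an involution of the
subset $x_i^\pm\ne0$ of $\bigsqcup_wX_w$. It replaces $\mu_\pm$ by $s_i\mu_\pm$, fixes $\mu_\mp$ and
$x_i^\pm$, and satisfies
\begin{equation}\label{eq:r}
x_i^\mp\circ r_i^\pm=\Delta_i/(4x_i^\pm).
\end{equation}

The $\lie s_{\{i\}}$-components of $b_+$ and $b_-$ are triangular matrices. Their eigenlines other
than the coordinate axes are spanned by $(x_i^+,-a_i^+)$ and $(a_i^-,x_i^-)$. Each of $r_i^+r_i^-$ and
$r_i^-r_i^+$ acts by an element of $SL_2$ taking these two lines to the first and the second axis.
On $X_1$ the element $n_ig_x$ in \eqref{eq:rank1} does the same, since the two vectors are the columns
of $x_{\{i\}}$ and $g_x^2=-1$. Such an element is unique up to~$T_i$. Hence $r_i^+r_i^-$ and
$r_i^-r_i^+$ agree on rational functions of degree zero, and they induce $s_i$ on~$\cK$.

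We extend $\nu_j$ to rational functions of degree zero on each $X_w$ by
$\nu_j(f)=\ord_{\Delta_j}(f\circ r_j^+\circ r_j^-)$. By~\eqref{eq:r},
\begin{equation}\label{eq:nu}
\nu_j(f)=\ord_{x_j^+}(f\circ r_j^+)=\ord_{x_j^-}(f\circ r_j^-).
\end{equation}
Let $i\ne j$. Then $r_i^+$ fixes $x_j^-$, and $r_j^-$ fixes $x_i^+$. Since $[e_j,f_i]=0$, these two
maps commute. The last formula in \eqref{eq:nu} now shows that $r_i^+$ preserves~$\nu_j$. By symmetry
so does~$r_i^-$, and therefore $s_i\nu_j=\nu_j$.

Put $s=-a_j^-/x_j^-$. The map $r_j^-$ fixes $x_i^+$ and turns $x_i^-$ into a polynomial in~$s$. Its
coefficients are non-zero multiples of the coordinates along the root string $-\alpha_i-k\alpha_j$,
$0\le k\le-a_{ji}$. So \eqref{eq:nu} gives $\nu_j(\Delta_i)=a_{ji}$.

If $j\in\hat J$, then $s_j$ fixes $\Delta_{J,c}$, and so $\nu_j(\Delta_{J,c})=0$. If $j\notin\hat J$,
then $\Delta_{J,c}\circ r_j^-$ is a polynomial in $s$ with coefficients independent of~$x_j^-$. We must
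show that it is not constant. Choose $k\in J$ adjacent to~$j$, and in the coefficients set all root
coordinates equal to zero except those of $\alpha_k$ and $-\alpha_k-\alpha_j$. What remains is
\eqref{eq:test} for $\gamma=\alpha_k$, with $ab$ a non-zero multiple of~$s$. This is not constant.
\end{proof}

Let $\sV$ consist of the $\nu_i$ and the $\ord_p$ for irreducible $p\in\mathsf S$. Since $I$ is
connected, Lemma~\ref{lem:nu} shows that each $\nu_i$ takes a negative value on~$\cA_0$. So it is not
of the form $\ord_p$. To each $v\in\sV$ we attach a polynomial $p_v$, defined up to a scalar, and
integers $\wt_j(v)$, $j\in I$:
\[
p_{\nu_i}=1,\quad\wt_j(\nu_i)=\delta_{ij};\qquad\qquad p_{\ord_p}=p,\quad\wt_j(\ord_p)=-\nu_j(p).
\]
We regard $\wt(v)$ as the linear function on the coroot lattice with values $\wt_j(v)$ at the
$\alpha_j^\vee$. The $p_v$ play the part of the $\tau$-functions of~\cite{NY}.

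\begin{proposition}\label{prop:weights}
The set $\sV$ is $W$-stable, and for $v\in\sV$
\begin{equation}\label{eq:transform}
p_{s_iv}=\Delta_i^{\wt_i(v)}s_i(p_v),\qquad\wt(s_iv)=s_i\wt(v).
\end{equation}
\end{proposition}
\begin{proof}
For $v=\nu_j$ and $v=\ord_{\Delta_i}$ this follows from Lemma~\ref{lem:nu}. Let $v=\ord_p$ with $p$
prime to~$\Delta_i$, and put $p'=\Delta_i^{-\nu_i(p)}s_i(p)$. Then $p'\in\mathsf S$ is prime
to~$\Delta_i$. Since $s_i$ is an automorphism of $\cA_0[\Delta_i^{-1}]$, the polynomial $p'$ is
irreducible and $s_iv=\ord_{p'}$. Finally, $\nu_i(p')=-\nu_i(p)$, and Lemma~\ref{lem:nu} gives
$\nu_j(p')=\nu_j(p)-a_{ji}\nu_i(p)$ for $j\ne i$.
\end{proof}

Call the valuations $\nu_i$ and $\ord_{\Delta_{J,c}}$ \emph{standard}, and let $\sV^\circ$ be the union
of their $W$-orbits. By Lemma~\ref{lem:nu}, standard valuations have dominant weights. The
stabilizers of these weights are $W_{I\setminus\{i\}}$ and $W_{\hat J}$, and they fix the valuations
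themselves. An orbit of weights contains at most one dominant element, so we get the next corollary.

\begin{corollary}\label{cor:standard}
An element of $\sV^\circ$ is standard if and only if its weight is dominant. For a face
$\F=(J,wW_{\hat J})$ the valuation $v_{\F,c}=w\ord_{\Delta_{J,c}}$ is well defined. It determines the
pair $(\F,c)$ and lies in no orbit~$W\nu_i$.
\end{corollary}

For a real root $\alpha$, call $f\in\cA_0$ \emph{$\alpha$-regular} if there is a real root
$\gamma\ne\pm\alpha$ such that $f|_{\lie l_\gamma}$ is not divisible by~$\alpha$.

\begin{lemma}\label{lem:wall}
Let $v\in\sV^\circ$, $i\in I$ and $m=\max(0,-\wt_i(v))$. Then
$p_v\equiv(x_i^+x_i^-)^m\,p^\circ\pmod{\alpha_i}$ for some $\alpha_i$-regular~$p^\circ$.
\end{lemma}
\begin{proof}
If $v$ is standard, then $p_v$ is $\alpha$-regular for every real root~$\alpha$. Restriction to $\h$
shows this, unless $p_v=\Delta_{J,c}$ and $\alpha\in c$. In that case choose $\gamma\in R_J$ which is
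neither proportional nor orthogonal to~$\alpha$. The points $\mu+\kappa\gamma^\vee$ with
$\alpha(\mu)=0$ fill~$\h$, so \eqref{eq:test} gives the claim.

By \eqref{eq:transform} and Lemma~\ref{lem:rank1}\ref{rank1.c}, if $p_v$ is $\alpha$-regular and
$\alpha\ne\pm\alpha_j$, then $p_{s_jv}$ is $s_j\alpha$-regular.

Now suppose that $\wt_i(v)\ge0$. Write $v=wv_0$ with $v_0$ standard and $w$ of minimal length. Then
$\ell(s_iw)>\ell(w)$. Otherwise we would have $\wt_i(v)=0$, so $s_iv=v$, contrary to minimality. Apply
the previous paragraph along a reduced word for~$w$, starting from the root $w^{-1}\alpha_i$. All
the intermediate roots are positive, so the excluded case does not occur, and $p_v$ is
$\alpha_i$-regular.

If $\wt_i(v)=-m<0$, then $p_v=\Delta_i^ms_i(p_{s_iv})\equiv(4x_i^+x_i^-)^mp_{s_iv}$ by
Lemma~\ref{lem:rank1}\ref{rank1.b}. The polynomial $p_{s_iv}$ is $\alpha_i$-regular by the case just
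treated.
\end{proof}

\subsection{Even polynomials}
Fix $J_0\in\sJ^\circ$. Call $f\in\cA_0$ \emph{$J_0$-even} if, as a function of the pair $(x,\lambda)$,
it is invariant under $\phi_{J_0,y}$ for all $y\in Y_{J_0}$. For a finite set $S\subset\sV^\circ$, put
$f_S=\prod_{v\in S}p_v$. The next proposition recovers compatibility of faces from this invariance.

\begin{proposition}\label{prop:even}
Suppose that $f_S$ is $J_0$-even. Then
\begin{enumerate}
\item\label{even.a} $\wt_i(v)\ge0$ for all $v\in S$ and $i\notin\hat J_0$;
\item\label{even.b} if $v_{\F,c}\in S$, then $\F$ is compatible with $J_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\beta$ be the highest short root of $R_{J_0}$ (the highest root if all roots have the same
length). Its support is all of~$J_0$, so $\alpha_i(\beta^\vee)<0$ for $i\notin\hat J_0$. As $R_{J_0}$ is
irreducible of rank at least two, $\beta$ takes the value $1$ on some coroot. So we can fix
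$y\in Y_{J_0}$ with $\beta(y)=-1$.

\ref{even.a} Suppose that $\wt_i(v)<0$ for some $v\in S$ and $i\notin\hat J_0$. Let $\mathcal B$ be the
ring of formal power series in the root coordinates, over the field of rational functions on
$\ker\alpha_i\subset\h$. No root of $R_{J_0}$ vanishes on $\ker\alpha_i$. So there is a unique
formal branch $\lambda=\lambda(x)$ over $\mathcal B$ with constant term~$\mu_{J_0}$, and $\phi_{J_0,y}$
defines an automorphism of~$\mathcal B$. It preserves degrees and fixes~$f_S$. Let $\xi$ be the image
of $x_i^+$ under it. Like $x_i^+$, this is a prime element of~$\mathcal B$.

By Lemma~\ref{lem:wall}, the image of $f_S$ in $\mathcal B$ is a positive power of $x_i^+x_i^-$ times a
product of $\alpha_i$-regular polynomials. It is divisible by $x_i^+$, and hence by~$\xi$. For degree
reasons, $\xi$ vanishes on $\lie l_\gamma$ for every real root $\gamma\ne\pm\alpha_i$. So $\xi$ divides
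no $\alpha_i$-regular polynomial. It is therefore a unit multiple of $x_i^+$ or~$x_i^-$.

Consider the points $x=\mu+sf_\beta+t[e_\beta,e_i]$, at which $x_i^+=x_i^-=0$. In \eqref{eq:flow} we
may take $k=\exp(sf_\beta/\beta(\mu))$, and then $kyk^{-1}=k^2y$. Since
$[f_\beta,[e_\beta,e_i]]=-\alpha_i(\beta^\vee)e_i$, we get
\[
\xi(x)=\pm\,2st\,\alpha_i(\beta^\vee)/\beta(\mu)\ne0,
\]
a contradiction.

\ref{even.b} For $j\in\hat J_0$, the maps $\phi_{J_0,t}$ fix $x_{\{j\}}$ and commute with $G_{\{j\}}$.
By \eqref{eq:rank1} and~\eqref{eq:transform}, it follows that $f_{uS}$ is $J_0$-even for every
$u\in W_{\hat J_0}$. Given $v\in S$, choose $u\in W_{\hat J_0}$ with $\wt_j(uv)\ge0$ for all
$j\in\hat J_0$. By \ref{even.a} and Corollary~\ref{cor:standard}, $uv$ is standard. Thus every element
of $S$ is a $W_{\hat J_0}$-translate of a standard valuation.

In particular, if $\F=(J,wW_{\hat J})$ and $v_{\F,c}\in S$, then $wW_{\hat J}$ meets $W_{\hat J_0}$.
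Replacing $S$ by a translate, we may assume that $\Delta_{J,c}$ divides~$f_S$. Suppose that $J$ and
$J_0$ are not compatible.

Delete from $S$ all translates of the $\ord_{\Delta_{J',c'}}$ with $J'\supset J_0$. Each deleted factor
is $J_0$-even, because $\Delta_{J',c'}$ is $G_{J_0}$-invariant. So $f_S$ remains $J_0$-even, and it
remains divisible by~$\Delta_{J,c}$. Put
\[
Z=\{z\in\g^*:\ z_{J_0}\in\lie t_{J_0},\ \beta(z_{J_0})=0\}.
\]
We claim that $f_S$ is not identically zero on the irreducible set $G_{J_0}Z$. The polynomials
$\Delta_j$, and the $\Delta_{J',c'}$ with $J'\not\supset J_0$, are non-zero on
$\h\cap\ker\beta\subset Z$. The set $G_{J_0}Z$ is stable under $G_{\{j\}}$ for $j\in\hat J_0$. Now
\eqref{eq:rank1} and \eqref{eq:transform} show that no $p_v$, $v\in S$, vanishes on it, as claimed.

Let $G_\beta\subset G_{J_0}$ be the $SL_2$ subgroup attached to~$\beta$. Take $k\in G_{J_0}$,
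$g\in G_\beta$ and a generic $z\in Z$. For small $\delta\ne0$, the point $k(z+\delta g\beta^\vee)$ has
the regular $J_0$-component $kg(z_{J_0}+\delta\beta^\vee)$. Using evenness at this point and letting
$\delta\to0$, we get $f_S(kgyg^{-1}z)=f_S(kz)$. This then holds for all $z\in Z$. The elements
$gyg^{-1}$ preserve~$Z$. They generate a group containing $G_\beta$, since $y$ normalizes $G_\beta$
without centralizing it. Thus $f_S(kgz)$ is independent of $g\in G_\beta$, and it is non-zero for
generic $(k,z)$. Invertible regular functions on $SL_2$ are constant, so every factor of $f_S$ is
independent of $g$ as well. In particular,
\begin{equation}\label{eq:sl2inv}
\Delta_{J,c}(gz)=\Delta_{J,c}(z)\qquad\text{for all }g\in G_\beta,\ z\in Z.
\end{equation}

Since $J$ and $J_0$ are incompatible, there is $i\in J\setminus\hat J_0$, and neither $\beta$ nor
$s_\beta\alpha_i$ lies in~$R_J$. Take $z=\mu+ae_i+bf_i$ with $\mu$ generic in $\ker\beta$, and let $g$
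represent~$s_\beta$. By \eqref{eq:test}, the left side of \eqref{eq:sl2inv} is independent of $ab$,
while the right side is not. This contradiction completes the proof.
\end{proof}

\section{Towers of Galois extensions and proof of Theorem~\ref{thm:main}}\label{sect:towers}

\subsection{Fields attached to faces}
All fields in this section are subfields of~$\Omega$. For $J\in\sJ^\circ$, let $\cE_J=\cK(\lambda_J)$.
The group $W_{\hat J}$ fixes~$\lambda_J$. So for a face $\F=(J,wW_{\hat J})$ we may put
$\cE_\F=w(\cE_J)$. For a finite set $\sF$ of faces, let $\cE_\sF$ be the compositum of the $\cE_\F$,
$\F\in\sF$, with $\cE_\emptyset=\cK$.

An irreducible $p\in\mathsf S$ is a uniformizer for $\ord_p$ both in $\cK$ and in $\Frac\cA$, and the
residue characteristic is zero. So a finite extension of $\cK$ is ramified at $p$ if and only if its
compositum with $\Frac\cA$ is.

\begin{lemma}\label{lem:ram}
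Let $\sF$ be a finite set of faces.
\begin{enumerate}
\item\label{ram.a} The extension $\cE_\sF/\cK$ is Galois, with group
$\prod_{(J,wW_{\hat J})\in\sF}W_J$.
\item\label{ram.b} Every non-trivial Galois subextension is ramified at some $v_{\F,c}$ with
$\F\in\sF$.
\item\label{ram.c} Only finitely many primes of $\cA$ ramify in $\cE_\sF\cdot\Frac\cA$, and they have
the form $p_v$ with $v\in\sV^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
The extension $\cE_J/\cK$ is obtained from $\CC(\lie t_J)/\CC(\lie t_J)^{W_J}$ by base change. The
pairs $(x_J,\lambda)$ of \S\ref{subs:flows} form the irreducible variety
$G_J/T_J\times\lie t_J^{reg}$, so the Galois group is still~$W_J$. The covering is \'etale where
$\Delta_J\ne0$. Since $\Delta_{J,c}$ is a uniformizer before and after the base change, the inertia
groups over it are the $\langle s_\alpha\rangle$, $\alpha\in c$.

Let $\F=(J,wW_{\hat J})$. It follows that a valuation in $\sV$ which ramifies in $\cE_\F$ is one of the
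$v_{\F,c}$ or one of the~$w\nu_i$. Moreover, $\cE_J$ comes from a finite \'etale algebra over the
$W$-stable ring $\cA_0[\mathsf S^{-1}]$, and hence so does~$\cE_\F$. So no prime outside $\mathsf S$
ramifies. This proves~\ref{ram.c}.

By Corollary~\ref{cor:standard}, $v_{\F,c}$ is unramified in $\cE_{\F'}$ for $\F'\ne\F$. So the inertia
groups over $v_{\F,c}$ in $\Gal(\cE_\sF/\cK)\subset\prod W_J$ are the groups
$\langle s_\alpha\rangle$, $\alpha\in c$, in the factor indexed by~$\F$. Together they generate the
whole product, which proves \ref{ram.a} and~\ref{ram.b}.
\end{proof}

Until the end of \S\ref{subs:step} we fix a non-empty nested set $C$, and write
\[
\cE=\cE_C,\qquad G=\Gal(\cE/\cK)=\textstyle\prod_{J\in C}W_J,\qquad\cK'=\tau_C(\cK).
\]
Let $\cA_C=\cA[\lambda_J,\Delta_J^{-1}:J\in C]$. By Lemma~\ref{lem:ram}\ref{ram.a}, this is the ring of
functions on the tuples $(x,(\lambda_J)_{J\in C})$ in which each $(x,\lambda_J)$ is a pair as in
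\S\ref{subs:flows}. It is finite and \'etale over $\cA[\Delta_J^{-1}:J\in C]$. It is also a polynomial
ring over a regular finitely generated domain, and hence a Krull domain.

Since $C$ is nested, $\phi_{J,t}$ preserves the conjugacy class of $x_{J'}$ for all $J,J'\in C$. So
$T_J\rtimes W_J$ acts on~$\cA_C$. These actions commute for different~$J$: if $J'$ is contained in $J$
or orthogonal to it, then $\phi_{J,t}$ fixes $x_{J'}$ and commutes with~$G_{J'}$. The actions preserve
the grading, so they preserve~$\cE$. The center of $G_J$ acts trivially on~$\cE$. Let $\phi$ be the
involution of $\cE$ given by $(\chi_J)_{J\in C}$, and put
\[
G'=\phi G\phi,\qquad\Gamma=\langle G,G'\rangle\subset\operatorname{Aut}\cE.
\]
For $w\in W_J$, the element $\phi w\phi w^{-1}$ is given by
$\exp(\pi\sqrt{-1}(\rho_J^\vee-w\rho_J^\vee))\in Y_J$, which is $y_j$ when $w=s_j$. Thus $\Gamma$ is the
product of the commuting images $\Gamma_J$ of the groups $Y_J\rtimes W_J$, $J\in C$.

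\begin{lemma}\label{lem:twofields}
We have $\cK'=\phi(\cK)$, so $\cE/\cK'$ is Galois with group~$G'$. Moreover,
$\tau_C(\cE_{\bar C})=\cE$ and $\cK'\not\subset\cK$.
\end{lemma}
\begin{proof}
With $C$ listed as in \S\ref{subs:nested}, we have
$\tau_C(f)=f\circ\varsigma_{J_k}\circ\dots\circ\varsigma_{J_1}$. For $a<b$, the element $n_{J_a}$
commutes with $\phi_{J_b,t}$. Hence $\tau_C(f)=\phi(f\circ n_{J_k}\cdots n_{J_1})$ for $f\in\cK$. The
$n_J$ preserve~$\cK$, so $\cK'=\phi(\cK)$.

If $J'\subset J$, then $\tau_J$ takes $\lambda_{J'{}^\star}$ to an invertible linear function
of~$\lambda_{J'}$. If $J'$ contains $J$ or is orthogonal to it, then $\tau_J$ fixes~$\lambda_{J'}$. By
the construction of $\bar C$, we get $\tau_C(\cE_{\bar C})=\cK'(\lambda_J:J\in C)=\phi(\cE)=\cE$.

If $\cK'\subset\cK$, then $G=G'$, and so $Y_J$ fixes $\cK$ for $J\in C$. Then $\Delta_i$ is $J$-even for
$i\notin\hat J$. This contradicts Proposition~\ref{prop:even}\ref{even.a}, since
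$\wt_i(\ord_{\Delta_i})=-1$.
\end{proof}

\begin{lemma}\label{lem:cross}
Suppose that every face in the finite set $\sF$ crosses~$C$. Let $\cN_0\subset\cE_\sF$ be a
non-trivial Galois extension of~$\cK$. Then $\cN_0\cE$ is not Galois over~$\cK'$.
\end{lemma}
\begin{proof}
Consider the primes of $\cA$ which ramify in $\cN_0\cdot\Frac\cA$ and divide no $\Delta_J$, $J\in C$. By
Lemma~\ref{lem:ram}, their product is $f=f_S$ for a finite set $S\subset\sV^\circ$. Since
$\sF\cap C=\emptyset$, the set $S$ contains some $v_{\F,c}$ with $\F\in\sF$. Choose $J_0\in C$
incompatible with~$\F$.

Suppose that $\cN_0\cE$ is Galois over~$\cK'$. It is also Galois over~$\cK$, so every element of
$\Gamma$ extends to an automorphism of it. Let $y\in Y_{J_0}$. As $\Frac\cA_C$ is purely transcendental
over~$\cE$, the action of $y$ on $\cA_C$ extends to $\cN_0\cdot\Frac\cA_C$. So $y$ permutes the height
one primes of $\cA_C$ which ramify there. Their sum is the divisor of~$f$, because $\cA_C$ is \'etale
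over~$\cA$. Hence $u=y(f)/f$ is a unit of~$\cA_C$.

The function $u$ lies in $\Frac\cA_{\{J_0\}}$. The $\Delta_J$, $J\in C$, are fixed by $y$ and prime
to~$f$, so $u$ has neither zeros nor poles along their divisors. Thus $u$ is a unit of
$\cA_{\{J_0\}}$. This is a polynomial ring in the coordinates of the roots outside~$R_{J_0}$, so $u$
does not depend on these coordinates. Where they vanish, $\phi_{J_0,y}$ is the identity and $f$ is not
identically zero. Therefore $u=1$, and $f$ is $J_0$-even. This contradicts
Proposition~\ref{prop:even}\ref{even.b}.
\end{proof}

\subsection{The inductive step}\label{subs:step}
By a \emph{tower} we mean an extension obtained by finitely many successive finite Galois extensions.
A \emph{minimal} extension is a finite Galois extension with simple Galois group. We use the following
consequence of the Galois correspondence: if $\cM/\cK$ is a tower and $\cN/\cK$ is finite Galois, then
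$\Gal(\cN\cM/\cM)$ is a subnormal subgroup of $\Gal(\cN/\cK)$.

\begin{proposition}\label{prop:step}
Suppose that every face in the finite set $\sF$ crosses~$C$. Let $\cM/\cK$ be a tower such that all
minimal extensions of $\cK$ in $\cM$ lie in~$\cE_\sF$. Then
\begin{enumerate}
\item\label{step.a} $\cM\cap\cE=\cK$;
\item\label{step.b} $\cM\cE/\cK'$ is a tower, and all minimal extensions of $\cK'$ in $\cM\cE$ lie
in~$\cE$.
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{step.a} If the subnormal subgroup $\Gal(\cM\cE/\cM)$ of $G$ were proper, it would lie in a maximal
normal subgroup. Then $\cM\cap\cE$ would contain a minimal extension of~$\cK$, which would lie in
$\cE_\sF\cap\cE$. But this intersection is $\cK$, by Lemma~\ref{lem:ram}\ref{ram.a} applied to
$\sF\sqcup C$.

\ref{step.b} The extension $\cM\cE/\cK'$ is a tower because $\cE/\cK'$ is Galois. Using~\ref{step.a},
we identify $G$ with $\Gal(\cM\cE/\cM)$. Suppose that $\cN'\subset\cM\cE$ is a minimal extension of
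$\cK'$ not contained in~$\cE$. Then $\cN=\cN'\cE$ is Galois over~$\cK'$, and $H=\Gal(\cN/\cE)$ is
simple. We will find a minimal extension $\cN_0\subset\cM$ of $\cK$ such that $\cN_0\cE$ is Galois
over~$\cK'$. By hypothesis $\cN_0\subset\cE_\sF$, so this will contradict Lemma~\ref{lem:cross}.

Let $\widetilde\cN\subset\cM\cE$ be the compositum of the fields $g(\cN)$, $g\in G$. It is Galois over
$\cK$, with group $B\rtimes G$, where $B=\Gal(\widetilde\cN/\cE)$ is a direct power of~$H$. Since
$\widetilde\cN\cM=\cM\cE$, the subgroup $G$ is subnormal in $B\rtimes G$. So a long enough iterated
commutator satisfies
\begin{equation}\label{eq:nilp}
[\dots[[B,G],G],\dots,G]\subset B\cap G=\{1\}.
\end{equation}

Suppose first that $|H|>2$. We claim that $G$ centralizes~$B$. If $H$ is non-abelian, then
$B=[B,G]\times B_1$ for a unique normal subgroup~$B_1$, and $G$ centralizes~$B_1$. Hence
$[[B,G],G]=[B,G]$, and \eqref{eq:nilp} gives $[B,G]=\{1\}$. If $H$ has odd prime order~$p$, then
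\eqref{eq:nilp} shows that $G$ acts on $B$ through a $p$-group. That group is trivial, as $G$ is
generated by involutions. This proves the claim. It follows that $\widetilde\cN=\cN$, and we can take
$\cN_0=\cN^G$.

Now let $|H|=2$. Then $\cN=\cE(\sqrt f)$, and the class $[f]\in\cE^\times/\cE^{\times2}$ is fixed
by~$G'$. By \eqref{eq:nilp}, $G$ acts on $B$ through a $2$-group. So $[f]$ is also fixed by every
$\theta\in G$ of order three. For $\theta\in W_J$ of order three, it is therefore fixed by
\[
y_\theta=\phi\theta\phi\theta^{-1}=\exp(\pi\sqrt{-1}(\rho_J^\vee-\theta\rho_J^\vee)).
\]
We claim that for each $J\in C$, all the $y_j$, $j\in J$, with at most one exception, fix~$[f]$.
\begin{itemize}[leftmargin=*]
\item If $i,j\in J$ and $m_{ij}=3$, take $\theta=s_is_j$. Then
$\rho_J^\vee-\theta\rho_J^\vee=2\alpha_i^\vee+\alpha_j^\vee$, so $y_\theta=y_j$. Outside types $B_2$ and
$G_2$, this covers all nodes of $J$ but at most one.
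\item In type $G_2$, an element $\theta$ of order three permutes the three non-trivial elements of
$Y_J$ cyclically, and $\chi_J$ is one of them. So $y_\theta\ne1$, and its conjugates under $\theta$
generate~$Y_J$.
\item In type $B_2$, the element $y_j$ for the short simple root is central in $G_J$, so it acts
trivially on~$\cE$.
\end{itemize}

Since $\Gamma_J=Y_J\cdot\phi W_J\phi$, the stabilizer of $[f]$ in $\Gamma_J$ has index at most two. The
product $\Gamma_1$ of these stabilizers is a normal subgroup of~$\Gamma$, and $\Gamma/\Gamma_1$ is a
$2$-group. It contains $G'$, so $\Gamma=G\Gamma_1$. Hence the span of the $G$-orbit of $[f]$ is a
non-zero finite dimensional $\mathbb F_2$-space on which $\Gamma$ acts through a $2$-group. It contains
a non-zero $\Gamma$-fixed class~$[f_0]$. The field $\cE(\sqrt{f_0})\subset\widetilde\cN$ is $G$-stable
and Galois over~$\cK'$. Its subfield of $G$-invariants is a quadratic extension $\cN_0\subset\cM$
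of~$\cK$ with $\cN_0\cE=\cE(\sqrt{f_0})$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subs:proof}
We now apply Proposition~\ref{prop:step} along a normal expression.

\begin{proposition}\label{prop:moves}
If $g\in\RC_W$ has a normal expression \eqref{eq:normal} with $r\ge1$, then $g(\cK)\ne\cK$.
\end{proposition}
\begin{proof}
Put $g_k=u_0\tau_{C_1}u_1\cdots\tau_{C_k}u_k$, and define
\[
\cK_k=g_k(\cK),\qquad\cE_k=g_{k-1}(\cE_{C_k}),\qquad\cM_k=\cK_0\cE_1\cdots\cE_k .
\]
By Lemma~\ref{lem:twofields}, $\cE_k$ contains $\cK_{k-1}$ and~$\cK_k$, and $\cE_k=g_k(\cE_{\sF_k})$,
where $\sF_k=\{(J,u_k^{-1}W_{\hat J}):J\in\bar C_k\}$. Put $\sF_0=\emptyset$. By normality, every face in
$\sF_k$ crosses $C_{k+1}$ for $0\le k<r$.

We claim that $\cM_k/\cK_k$ is a tower, and that all minimal extensions of $\cK_k$ in $\cM_k$ lie in
$g_k(\cE_{\sF_k})$. This is trivial for $k=0$. Given it for some $k<r$, apply
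Proposition~\ref{prop:step} to $\cM=g_k^{-1}(\cM_k)$, $\sF=\sF_k$ and $C=C_{k+1}$. We get the claim for
$k+1$, together with $\cM_k\cap\cE_{k+1}=\cK_k$.

If $g(\cK)=\cK$, then $\cK_r=\cK=\cK_0\subset\cM_{r-1}$. Hence
$\cK_r\subset\cM_{r-1}\cap\cE_r=\cK_{r-1}$, contrary to Lemma~\ref{lem:twofields}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:weyl} gives \ref{main.c}$\Rightarrow$\ref{main.a}, and Lemma~\ref{lem:special} gives
\ref{main.a}$\Rightarrow$\ref{main.b}.

Assume \ref{main.b}, and denote the image of $g$ in $\RC_W$ by the same letter. By
Theorem~\ref{thm:limit}, $g$ acts trivially on~$\Omega$. Write $g=g^\circ$ or $g=g^\circ\tau_I$ with
$g^\circ\in\RC_W^{\,\circ}$. The second case occurs only for finite~$W$, and then
$\varsigma_I(x)=n_Ix$, so $\tau_I$ preserves~$\cA_0$. In either case $g^\circ(\cK)=\cK$. By
Lemma~\ref{lem:normal} and Proposition~\ref{prop:moves}, $g^\circ\in W$.

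On the linear functions of $\mu$, the group $W$ acts in the usual faithful way, and $\tau_I$ acts
as~$w_\circ^I$. Hence $g=1$ or $g=w_\circ^I\tau_I$.

In the second case $w_\circ^I$ acts on $\Omega$ as $\tau_I$ does, so it preserves~$\cA_0$. The valuation
$w_\circ^I\nu_i$ has non-dominant weight. It is therefore of the form $\ord_p$, and is non-negative
on~$\cA_0$. Then $\nu_i$ is non-negative on $\cA_0$ too, whereas $\nu_i(\Delta_j)=a_{ij}<0$ for $j$
adjacent to~$i$. So $g=1$ in $\RC_W$, which is~\ref{main.c}.
\end{proof}

\section{Examples}\label{sect:examples}

\subsection{Finite type and proof of Corollary~\ref{cor:finite}}
Let $\g$ be simple of rank two. By its presentation, $\RC_W=W\rtimes\langle\tau_I\rangle$, where
$\tau_I$ acts on $W$ as conjugation by~$w_\circ^I$. Thus $w_\circ^I\tau_I$ is a central involution and
$\Phi_\g\cong W\times\ZZ/2\ZZ$. This group has order $12$, $16$ and $24$ in types $A_2$, $B_2$ and
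$G_2$, respectively.

If the rank is at least three, choose $J\in\sJ^\circ$ and $i\notin\hat J$. The face
$(J,s_iW_{\hat J})$ is incompatible with~$J$, so $(\tau_Js_i)^r$ is a normal expression for every
$r\ge1$. By Proposition~\ref{prop:moves} and Theorem~\ref{thm:main}, the element $\sigma^J\sigma^i$ has
infinite order in~$\Phi_\g$.\qed

\subsection{The case \texorpdfstring{$\g=\lie{sl}_n$}{g=sl n}}
Let $n\ge3$. Conjugation by $\tau_{\{i,i+1,i+2\}}$ takes the pair $\tau_{\{i\}},\tau_{\{i+1\}}$ to the
pair $\tau_{\{i+2\}},\tau_{\{i+1\}}$. So Theorem~\ref{thm:main} says that $\mathsf K_{\lie{sl}_n}$ is
the normal closure of the single element $(\tau_{\{1\}}\tau_{\{2\}})^3$. In the Bender-Knuth generators
of~\cite{CGP}, the corresponding relation is $(t_1t_2)^6=1$. For $n=4$ the presentation becomes
\[
\Phi_{\lie{sl}_4}\cong
\bigl((S_3\times\ZZ/2\ZZ)*_{S_3}S_4*_{S_3}(S_3\times\ZZ/2\ZZ)\bigr)\rtimes\ZZ/2\ZZ .
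\]
Here the amalgamated subgroups are $W_{\{1,2\}}$ and $W_{\{2,3\}}$, and the last factor acts by the
diagram symmetry. In particular, this group is virtually free.

\end{document}
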